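\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\RKF}{\mathbb R^K_{\mathcal F}}
\newcommand{\RanR}{\mathbb R_{\mathrm{an}}^{\mathbb R}}
\newcommand{\bx}{\mathfrak B}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Parametrizing power-subanalytic sets by boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Van Hille's two uniform parametrization theorems for bounded $m$-dimensional families definable in $\RanR$: there is a $C^r$-parametrization with $cr^m$ maps, and a $C$-mild parametrization for every $C>1$. Starting from the preparation theorem, we cover the family by boxes on which the coordinates are analytic functions of bounded monomials. A substitution in each variable separately then gives both results. The argument also extends the second theorem to every $C>0$.
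\end{abstract}

\maketitle

\section{Introduction}
To parametrize an $m$-dimensional set $X\subseteq(0,1)^n$ is to write it as the union of the images of finitely many maps $(0,1)^m\to X$. One wants few maps with small derivatives. When $X$ moves in a family, one also wants bounds that do not depend on the parameter.

Van Hille \cite{VH} proved two such results for power-subanalytic families. The first provides, for each $r$, a bounded number of maps whose derivatives of order $k\le r$ are at most $(Ar)^kk!$. The second provides a bounded number of $C$-mild maps for each $C>1$. We give a simpler proof of both, see Theorems \ref{thmcr} and \ref{thmmild}. It works for every $C>0$, which was known for curves \cite{VHcurves} and was left open in higher dimensions in \cite[Section 4.3]{VH}.

The subject began with the work of Yomdin \cite{Y87} and Gromov \cite{Gr} on entropy, which Pila and Wilkie \cite{PW} extended to o-minimal structures. For power-subanalytic families, Cluckers, Pila and Wilkie \cite{CPW} bounded the size of a $C^r$-parametrization by a polynomial in $r$. Van Hille obtained the degree $m^3$ in \cite{VHsmooth} and the degree $m$ in \cite{VH}. For subanalytic families, Binyamini and Novikov \cite{BN} had already obtained $cr^m$ maps, as well as $2$-mild parametrizations, from their theory of complex cells. That theory has since been extended to sharply o-minimal structures \cite{BCN,Ca}. Uniform $0$-mild parametrizations do not exist, even for the hyperbolas $xy=t$ \cite{Y08}.

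The proof in \cite{VH} has two stages. The first is the Pre-parametrization Theorem of \cite{CPW,VHsmooth}. It is derived from Miller's preparation theorem \cite{Mi}, and produces cells on which the monomials that occur, in the maps and in the walls, have bounded first derivatives. The second stage maps a cube onto each cell. The walls couple the variables, and the derivatives are controlled by inductions with the multivariate Fa\`a di Bruno formula.

We need neither stage. We start from the preparation theorem, which asserts no bounds on derivatives, and show by one induction that the cells can be replaced by \emph{boxes} $\prod_i(\varepsilon_i(t),1)$. The reason is elementary: in logarithmic coordinates the problem comes down to a triangle, and a triangle is the union of three overlapping parallelograms. On a box the variables are independent, so all that remains is to differentiate a monomial.

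Several ingredients are borrowed. The power substitution is that of \cite{CPW}, and the exponential one comes from \cite{Pi10,BN,VHcurves}. Their analysis by Cauchy estimates follows \cite{BN}. Reversing an interval by $x\mapsto\varepsilon/x$, and substituting before rescaling the domain, are both used for curves in \cite[Section 4]{VHcurves}. Deducing rectilinearization from preparation is also an established method \cite{Pk,CM}. Our Proposition \ref{propbox} is closest to \cite[Theorem 1.5]{CM}, where the fibers are products of a cube with a cell that need not be a box. A passage from complex cells to product charts appears, for a different purpose, in \cite[Appendix B]{Qin}.

Section \ref{secprelim} contains the definitions and statements. In Section \ref{secinterm} we construct the boxes. In Section \ref{secmain} we prove the main theorems and record two consequences of the method.

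\section{Preliminaries}\label{secprelim}

\subsection{Multivariate calculus}
We use the usual multi-index notation $|\nu|$, $\nu!$, $x^\mu$ and $f^{(\nu)}$. Bounds on a map are bounds on each of its components. If $h$ is holomorphic near the closed polydisc with center $v$ and radii $\rho=(\rho_1,\ldots,\rho_d)$, and $|h|\le M$ on this polydisc, then Cauchy's estimate reads $|h^{(\nu)}(v)|\le M\rho^{-\nu}\nu!$.

\subsection{Mild functions}
Mild functions are due to Pila \cite{Pi06}. We adopt the normalization of \cite{VH}.

\begin{definition}[Mild functions]
Let $A,B>0$, $C\ge0$ and $r\in\N\cup\{+\infty\}$. A $C^r$ map $f$ on an open subset of $\R^m$ is \emph{$(A,B,C)$-mild up to order $r$} if $|f^{(\nu)}|\le BA^{|\nu|}|\nu|!^{1+C}$ whenever $|\nu|\le r$.
\end{definition}

We need one classical fact about compositions, and include its proof.

\begin{lemma}\label{lemcomp}
Let $F$ be real analytic near a compact set $Z\subseteq\R^N$, and fix $M>0$ and $d\in\N$. There is a constant $A_0$ such that, for all $r\ge1$, all $R>0$ and every $C^r$ map $g$ from an open subset of $\R^d$ to $Z$, the bounds
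\[
|g^{(\nu)}|\le MR^{|\nu|}\nu!\qquad(1\le|\nu|\le r)
\]
imply $|(F\circ g)^{(\nu)}|\le(A_0R)^{|\nu|}\nu!$ for $1\le|\nu|\le r$.
\end{lemma}

\begin{proof}
By compactness there are $\delta>0$ and $M_F\ge1$ such that the Taylor series of $F$ at any point of $Z$ converges on the complex polydisc of radius $\delta$, with sum bounded by $M_F$. Choose $\eta\in(0,1)$ with $M((1-\eta)^{-d}-1)<\delta$. Let $P$ be the Taylor polynomial of order $r$ of $g$ at a point $v$. Summing geometric series gives $|P-g(v)|<\delta$ on the closed polydisc of radius $\eta/R$ around $v$. So $F\circ P$ is holomorphic and bounded by $M_F$ there. It has the same derivatives at $v$ as $F\circ g$ up to order $r$. Cauchy's estimate gives the result with $A_0=M_F/\eta$.
\end{proof}

\subsection{Main results}
As in \cite{VH}, we fix a structure $\RKF$, where $\mathcal F$ is a Weierstrass system and $K$ is a subfield of its field of exponents \cite{Mi}. Examples are the real field, $\R_{\mathrm{an}}$ and $\RanR$. Both \emph{definable} and \emph{power-subanalytic} refer to this structure.

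A \emph{family} is a definable set $X\subseteq T\times\R^n$, where $T\subseteq\R^k$ is definable. We write $X_t$ for its fibers, and its dimension is $\max_t\dim X_t$. Maps between families always preserve $t$. In the two theorems, $X\subseteq T\times(0,1)^n$ is a family of dimension $m$ with nonempty fibers. We say that maps $f_1,\ldots,f_c:T\times(0,1)^m\to X$ \emph{parametrize} $X$ if $\bigcup_l\im(f_{l,t})=X_t$ for all $t\in T$.

\begin{theorem}\label{thmcr}
There are $c,A\in\N$, depending only on $X$, such that for every integer $r\ge1$ the family $X$ is parametrized by $c$ power-subanalytic maps $f_l$ with all $f_{l,t}$ $(Ar,1,0)$-mild up to order $r$.
\end{theorem}

Covering $(0,1)^m$ by $(Ar+1)^m$ open subcubes of side $1/(Ar)$ and rescaling gives the following.

\begin{corollary}[$C^r$-parametrization]
The family $X$ is parametrized by $O_X(r^m)$ power-subanalytic maps $f_l$ with $|f_{l,t}^{(\nu)}|\le|\nu|!$ for all $t\in T$ and $|\nu|\le r$.
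\end{corollary}

\begin{theorem}[Mild parametrization]\label{thmmild}
There are $c,A\in\N$, depending only on $X$, such that for every $C>0$ the family $X$ is parametrized by $c$ maps $f_l$ with all $f_{l,t}$ $(A\max(1,1/C),1,C)$-mild up to order $+\infty$.
\end{theorem}

\begin{remark}
In \cite{VH} the second theorem is printed with the constant $A/C$ for all $C>1$. This cannot hold as $C\to\infty$ with $c$ and $A$ fixed, since $c$ maps with derivative at most $A/C$ cannot cover $(0,1)$ once $C>cA$. The proof given there yields constant multiples of $1/(C-1)$ for $1<C\le2$ and of $C^C$ for $C\ge2$. Theorem \ref{thmmild} implies these bounds. It also gives the printed bound on any range $1<C\le C_0$, on replacing $A$ by $AC_0$. By subdividing the cube, it gives the printed bound for every $C>1$ with at most $c(C+1)^m$ maps.
\end{remark}

\subsection{Results and terminology of o-minimality}
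We use the basic facts on cells, dimension and definable choice \cite{vdD}. The only other input to the main theorems is Miller's version of the preparation theorem of Lion and Rolin \cite{LR}.

\begin{theorem}[Preparation, \cite{Mi}; see {\cite[Proposition 4.4.2]{CPW}}]\label{thmprep}
Let $g_1,\ldots,g_s$ be bounded definable functions on a definable set $X\subseteq\R^k\times\R$, with coordinates $(w,y)$. Then $X$ is a finite union of cells, each of which is either the graph of a function of $w$, or a band on which
\begin{equation}\label{eqprep}
g_j=a_j(w)\,z^{\mu_j}\,U_j\big(c_1(w)z^{\tau_1},\ldots,c_N(w)z^{\tau_N}\big),\qquad z=|y-\theta(w)|>0.
\end{equation}
Here $a_j,c_i,\theta$ are definable, $\theta$ is continuous, and $\mu_j,\tau_i\in K$. The tuple $(c_iz^{\tau_i})_i$ is bounded, and $U_j$ is analytic and non-vanishing near the closure of its range.
\end{theorem}

\begin{remark}\label{remprep}
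We will have $y\in(0,1)$ and $g_j>0$. Then $g_j$ need not be bounded, because we can prepare $1/g_j$ on the set where $g_j>1$. On a band $y-\theta$ has constant sign, so $(w,z)$ are coordinates in which the band becomes
\[
\{(w,z)\mid w\in Y,\ \alpha(w)<z<\beta(w)\},\qquad 0\le\alpha<\beta<\infty.
\]
Replace $a_j$ and $U_j$ by their absolute values. Split $Y$ according to the signs of $\alpha$ and the $c_i$, and absorb the signs of the $c_i$, and any vanishing $c_i$, into the $U_j$. We may thus assume that $a_j,c_i,U_j$ are positive, and that $\alpha$ is positive or identically zero.
\end{remark}

\begin{definition}[Boxes and monomials]
A \emph{box} with $d\ge0$ sides is a family
\[
\bx=\{(t,x)\in S\times\R^d\mid\varepsilon_i(t)<x_i<1\text{ for }1\le i\le d\},
\]
where $S\subseteq T$ and $\varepsilon_i:S\to[0,1)$ are definable. A \emph{chart} of a family $X$ is an injective definable map from a box into $X$. A \emph{monomial} is a function $a(t)x^\mu$ with $a>0$ definable and $\mu\in K^d$. A chart is \emph{monomial} if its components, other than $t$, are monomials.
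\end{definition}

If $\varepsilon_i>0$ on $S$, then the \emph{flip} $x_i\mapsto\varepsilon_i/x_i$ is a monomial bijection of $\bx$ onto itself. Below, \emph{bounded} always means bounded independently of both $t$ and $x$.

\begin{definition}[Prepared functions]
A function on a box is \emph{strong} if it equals $F\circ b$, where $b$ is a tuple of bounded monomials and $F$ is analytic near the closure of $\im(b)$. A \emph{unit} is a strong function with positive infimum. A function is \emph{prepared} if it is a monomial times a unit.
\end{definition}

\begin{remark}\label{remrules}
Finitely many strong functions can be written with the same $b$, by concatenating tuples. Hence, if $g$ is a tuple of strong functions and $G$ is analytic near the closure of $\im(g)$, then $G\circ g$ is strong. In particular, strong functions form a ring, and prepared functions are closed under products and under powers with exponent in $K$. A bounded prepared function is strong, since its monomial factor is bounded. All three classes are preserved by composition with a monomial chart.
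\end{remark}

\section{Intermediate results}\label{secinterm}
No derivatives occur in this section. We begin with the three parallelograms that cover a triangle, written multiplicatively.

\begin{lemma}\label{lemtriangle}
Let $\varepsilon:S\to[0,1)$ be definable. The family
\[
\Delta(\varepsilon)=\{(t,p,q)\in S\times(0,1)^2\mid pq>\varepsilon(t)\}
\]
is covered by three monomial charts.
\end{lemma}

\begin{proof}
Send $(x_1,x_2)\in(\sqrt\varepsilon,1)^2$ to
\[
(x_1,x_2),\qquad\Big(x_1,\frac{\varepsilon}{x_1x_2}\Big),\qquad\Big(\frac{\varepsilon}{x_1x_2},x_2\Big),
\]
using the last two maps only for those $t$ with $\varepsilon(t)>0$. These maps are injective and take values in $\Delta(\varepsilon)$. The first covers the points with $p,q>\sqrt\varepsilon$. If $q\le\sqrt\varepsilon$, then $p$ and $\varepsilon/(pq)$ both lie in $(\varepsilon/q,1)\subseteq(\sqrt\varepsilon,1)$, so the second covers $(p,q)$. By symmetry, the third covers the points with $p\le\sqrt\varepsilon$.
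\end{proof}

\begin{lemma}\label{lemcut}
Let $\gamma\le1/2$ be a monomial on a box $\bx$, and let $u$ be the last coordinate on $\bx\times(0,1)$. Then $\bx\times(0,1)$ is covered by finitely many monomial charts, each with image in $\{u\le\gamma\}$ or in $\{u\ge\gamma\}$.
\end{lemma}

\begin{proof}
If the exponent $\mu_i$ of $x_i$ in $\gamma$ is negative, then $\varepsilon_i>0$ on $S$ because $\gamma$ is bounded, and a flip makes the exponent positive. If $\mu_i>0$, taking $x_i^{\mu_i}$ as a new coordinate turns $\bx$ into another box. After reordering, we may therefore assume that $\gamma=\gamma_0(t)x_1\cdots x_k$ for some $k\ge0$. Letting $x\to(1,\ldots,1)$ shows that $\gamma_0\le1/2$. Put $\gamma_i=\gamma_0x_1\cdots x_i$, and cut $\bx\times(0,1)$ along the graphs of
\[
\gamma=\gamma_k<\cdots<\gamma_1<\gamma_0.
\]
Each graph is the image of a monomial chart defined on $\bx$. The top piece $\{\gamma_0<u<1\}$ is a box. The bottom piece $\{0<u<\gamma\}$ is a box in the coordinates $(x,u/\gamma)$. On a middle piece $\{\gamma_i<u<\gamma_{i-1}\}$, substitute
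\[
u=\gamma_{i-1}\,p,\qquad x_i=pq.
\]
Since $\gamma_{i-1}$ does not involve $x_i$, this identifies the piece with the fiberwise product of $\Delta(\varepsilon_i)$ and the remaining sides of $\bx$. Now apply Lemma \ref{lemtriangle}.
\end{proof}

\begin{proposition}\label{propbox}
Let $g_1,\ldots,g_s$ be positive definable functions on a family $X\subseteq T\times(0,1)^n$. Then $X$ is covered by finitely many charts $\phi$ such that every $g_j\circ\phi$ is prepared.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=0$, then $X$ is a box and the $g_j$ are monomials. If $n>0$, apply Theorem \ref{thmprep} and Remark \ref{remprep} to the last coordinate, and treat each piece separately. For a graph, apply the induction hypothesis to its base. So assume that $X=\{w\in Y,\ \alpha<z<\beta\}$ and that \eqref{eqprep} holds.

Apply the induction hypothesis to $Y$ and the functions $a_j$, $c_i$, $\beta$, together with $\alpha$ if it is positive. Pulling back by each of the resulting charts, we may assume that $Y$ is a box $\bx$ on which these functions are prepared. Identify $X$ with $\bx\times(0,1)$ by
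\[
z=\alpha+(\beta-\alpha)u.
\]
It suffices to cover $\bx\times(0,1)$ by finitely many monomial charts on which $z$ is prepared. Indeed, by Remark \ref{remrules}, on such a chart the bounded functions $c_iz^{\tau_i}$ are prepared, hence strong. The last factor of \eqref{eqprep} is then a unit, and so $g_j$ is prepared.

If $\alpha=0$, then $z=\beta u$ is already prepared. Otherwise write $\rho=\alpha/\beta=\gamma V$, with $\gamma$ a monomial and $V$ a unit. Since $\rho<1$, the monomial $\gamma$ is bounded. After moving a constant into $V$ we have $\gamma\le1/2$. Take the charts of Lemma \ref{lemcut} and note that
\[
z=\beta\gamma\Big[V+(1-\rho)\frac u\gamma\Big]=\beta u\Big[V\frac\gamma u+1-\rho\Big].
\]
On a chart where $u\le\gamma$, the first bracket is strong and at least $V$, so it is a unit. On a chart where $u\ge\gamma$, the second bracket is strong and equals $\rho/u+1-\rho\ge1$, so it is a unit. In both cases $z$ is prepared.
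\end{proof}

After the boxes are shortened, each bounded monomial decays in every variable on which it depends.

\begin{corollary}\label{cordecay}
A family $X\subseteq T\times(0,1)^n$ of dimension $m$ is covered by finitely many charts $F\circ b$, defined on boxes with at most $m$ sides. Here $b$ is a tuple of monomials, $F$ is analytic near the closure of $\im(b)$, and for some constant $M$ every component $a(t)x^\mu$ of $b$ satisfies
\begin{equation}\label{eqdecay}
a(t)x^\mu\le M\prod_i x_i^{|\mu_i|/2}.
\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition \ref{propbox} to the $n$ coordinate functions. They are bounded, so the charts have strong components. Since charts are injective, their nonempty boxes have at most $m$ sides. It remains to arrange \eqref{eqdecay}.

Let $\bx$ be one of these boxes. Splitting $S$, assume that each $\varepsilon_i$ is positive or identically zero. Let $\bx'\subseteq\bx$ be the box with sides $(\varepsilon_i^{2/3},1)$. If $\varepsilon_i>0$, this side and its flip $(\varepsilon_i,\varepsilon_i^{1/3})$ cover $(\varepsilon_i,1)$. So we still cover $X$ if we compose the chart with all products of flips of $\bx$ and then restrict to $\bx'$. The monomials that occur remain bounded on all of $\bx$, say by $M$.

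Let $a(t)x^\mu$ be one of them, and let $(t,x)\in\bx'$. Put $\tilde x_i=x_i^{1/2}$ if $\mu_i\ge0$, and $\tilde x_i=x_i^{3/2}$ if $\mu_i<0$. Then $(t,\tilde x)\in\bx$, and the inequality $a(t)\tilde x^\mu\le M$ is exactly \eqref{eqdecay}.
\end{proof}

\section{Proofs of the main theorems}\label{secmain}
Fix the charts of Corollary \ref{cordecay}, and let $c$ be their number. Choose an integer $L\ge1$ such that every nonzero exponent in their monomials satisfies
\[
4/L\le|\mu_i|\le L.
\]

Let $\sigma$ be a smooth increasing bijection of $(0,1)$, acting on tuples coordinatewise. For the $l$-th chart $F\circ b:\bx\to X$, the set $\sigma^{-1}(\bx_t)$ is a product of $d\le m$ subintervals of $(0,1)$. Define $f_{l,t}$ to be $F\circ b_t\circ\sigma$, with each of these intervals parametrized affinely by $(0,1)$ and with $m-d$ dummy variables added. For $t\notin S$, let $f_{l,t}$ be constant, equal to a definably chosen point of $X_t$. The maps $f_1,\ldots,f_c$ parametrize $X$, and they are definable if $\sigma$ is.

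The affine maps have slopes at most $1$, and $|f_{l,t}|\le1$. Hence Lemma \ref{lemcomp} gives a constant $A_0=A_0(X)$ with the following property. If, for all charts and all $t$, every component $h$ of $b_t\circ\sigma$ satisfies
\begin{equation}\label{eqgoal}
|h^{(\nu)}|\le MR^{|\nu|}\nu!\qquad(1\le|\nu|\le r),
\end{equation}
then all $f_{l,t}$ are $(A_0R,1,0)$-mild up to order $r$. So only the functions $h(v)=a(t)\sigma(v)^\mu$ have to be estimated. In doing so we may assume that $\nu_i=0$ whenever $\mu_i=0$, since otherwise $h^{(\nu)}=0$.

\subsection{Proof of the first main result}
\begin{proof}[Proof of Theorem \ref{thmcr}]
Take $\sigma(v)=v^{Lr}$, so that $h(v)=a(t)v^{Lr\mu}$. Let $|\nu|\le r$. By \eqref{eqdecay}, we have $h(v)\le M\prod_{\mu_i\ne0}v_i^r\le Mv^\nu$. Therefore
\[
|h^{(\nu)}(v)|=h(v)\,v^{-\nu}\prod_i\prod_{0\le k<\nu_i}|Lr\mu_i-k|\le M(2L^2r)^{|\nu|}.
\]
Thus \eqref{eqgoal} holds with $R=2L^2r$.
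\end{proof}

\subsection{Proof of the second main result}
\begin{proof}[Proof of Theorem \ref{thmmild}]
Let $\kappa=\max(1,1/C)$ and take $\sigma=e^{-\lambda}$, where $\lambda(v)=v^{-\kappa}-1$. Fix $r\ge1$. For $v\in(0,1)$ we have:
\begin{enumerate}
\item[(a)] $\lambda$ is holomorphic near the disc $|z-v|\le v/(6\kappa)$, and on this disc
\[
|\lambda(z)-\lambda(v)|\le(1+\lambda(v))/4;
\]
\item[(b)] $v^{-\kappa}\le Lr\,e^{\lambda(v)/(Lr)}$.
\end{enumerate}
Indeed, on the disc, the binomial series and Bernoulli's inequality give
\begin{equation}\label{eqbinom}
|(z/v)^{-\kappa}-1|\le\Big(1-\frac1{6\kappa}\Big)^{-\kappa}-1\le\frac15.
\end{equation}
Since $v^{-\kappa}=1+\lambda(v)$, this proves (a), and (b) follows from $1+x\le e^x$.

Now let $v\in\sigma^{-1}(\bx_t)$. On the polydisc $|z_i-v_i|\le v_i/(6\kappa)$, property (a) and then \eqref{eqdecay} give
\[
|h(z)|\le h(v)\prod_ie^{|\mu_i|(1+\lambda(v_i))/4}\le M\prod_ie^{|\mu_i|(1-\lambda(v_i))/4}\le Me^{mL}\prod_{\mu_i\ne0}e^{-\lambda(v_i)/L}.
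\]
By (b) and $\kappa\ge1$, we have $v_i^{-\nu_i}\le(Lr^{1/\kappa})^{\nu_i}e^{\lambda(v_i)/L}$ for $\nu_i\le r$. The exponentials cancel in Cauchy's estimate, leaving
\[
|h^{(\nu)}(v)|\le Me^{mL}(6L\kappa r^{1/\kappa})^{|\nu|}\nu!\qquad(|\nu|\le r).
\]
So \eqref{eqgoal} holds with $R=6Le^{mL}\kappa r^{1/\kappa}$. With $A_1=6Le^{mL}A_0$, we obtain
\begin{equation}\label{eqfinal}
|f_{l,t}^{(\nu)}|\le(A_1\kappa r^{1/\kappa})^{|\nu|}|\nu|!\qquad(|\nu|\le r).
\end{equation}
The maps $f_l$ do not depend on $r$, so for $\nu\ne0$ we may take $r=|\nu|$. As $r^r\le e^rr!$, each $f_{l,t}$ is $(eA_1\kappa,1,1/\kappa)$-mild up to order $+\infty$. Since $1/\kappa\le C$, the theorem follows.
\end{proof}

\subsection{Remarks about the proofs}
The proofs of the main theorems are complete. We add an example and a refinement.

\begin{remark}
The trouble caused by walls is illustrated in \cite[Section 4.3]{VH} by the function $x_1^3/x_2$ on the cell $x_1^{3/2}<x_2<1$. The substitution in Lemma \ref{lemcut} is here $x_2=p$, $x_1^{3/2}=pq$. It presents the graph as the image of $(0,1)^2$ under $((pq)^{2/3},p,pq^2)$, and no wall is left. The first derivatives of this map are unbounded. This does no harm, because \eqref{eqdecay} is enough once $L$ is large.
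\end{remark}

The proof of \eqref{eqfinal} for a given $r$ used only $\kappa\ge1$ and properties (a) and (b). A rational approximation to the exponential therefore sharpens the first theorem.

\begin{proposition}
In Theorem \ref{thmcr}, one may replace $Ar$ by $A\log(er)$. Consequently, $O_X(\log(er)^m)$ power-subanalytic maps suffice for a $C^r$-parametrization.
\end{proposition}

\begin{proof}
Put $\kappa=\lceil\log(er)\rceil$, $N=Lr$, $s=v^{-\kappa}$ and $\lambda(v)=N\log(1+(s-1)/N)$. Then $\sigma=e^{-\lambda}$ is an increasing bijection of $(0,1)$. It is a rational function, hence definable. Property (b) is the inequality $s\le N+s-1$.

For (a), write $\lambda(z)-\lambda(v)=N\log(1+\zeta)$ with $\zeta=(z^{-\kappa}-s)/(N+s-1)$. By \eqref{eqbinom}, $|\zeta|\le s/(5(N+s-1))\le1/5$. Hence $|\log(1+\zeta)|\le\frac54|\zeta|$, and
\[
4|\lambda(z)-\lambda(v)|\le\frac{Ns}{N+s-1}\le1+N\big(1-e^{-\lambda(v)/N}\big)\le1+\lambda(v).
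\]
Thus \eqref{eqfinal} holds, and $\kappa r^{1/\kappa}\le2e\log(er)$. The last assertion follows by subdividing the cube.
\end{proof}

\subsection{A diophantine application}
Let $1\le m<n$. The determinant method gives the following \cite[Sections 3.1 and 3.2]{CPW}. For $H$ large in terms of $m$ and $n$, there is a positive integer $r\le2(\log H)^{n/(n-m)}$ with this property: if all derivatives of $f:(0,1)^m\to(0,1)^n$ up to order $r$ are bounded by $1$, then the rational points of height at most $H$ in $\im(f)$ lie on $O_{m,n}(1)$ hypersurfaces of degree at most $(\log H)^{m/(n-m)}$. The next statement is obtained in \cite[Section 4.4]{VH} with $c_2=2mn/(n-m)$.

\begin{corollary}
Let $X\subseteq T\times(0,1)^n$ be a family of dimension $m$, and let $c_2>mn/(n-m)$. There is a constant $c_1$ such that, for all $t\in T$ and $H>e$, the rational points of $X_t$ of height at most $H$ lie on at most $c_1(\log H)^{c_2}$ hypersurfaces of degree at most $(\log H)^{m/(n-m)}$.
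\end{corollary}

\begin{proof}
For $0<C\le1$ and $|\nu|\le r$, the maps of Theorem \ref{thmmild} satisfy $|f_{l,t}^{(\nu)}|\le(Ar^{1+C}/C)^{|\nu|}$. Subdividing the cube gives $O_{X,C}(r^{(1+C)m})$ maps whose derivatives up to order $r$ are bounded by $1$. Choose $C$ with $(1+C)mn/(n-m)\le c_2$ and apply the result above. For bounded $H$ the number of points is bounded, and each lies on a hyperplane.
\end{proof}

\begin{thebibliography}{CPW20}

\bibitem[BCN26]{BCN} G. Binyamini, O. Carmon and D. Novikov, \emph{Complex cells in sharply o-minimal structures}, arXiv:2603.25380.

\bibitem[BN19]{BN} G. Binyamini and D. Novikov, \emph{Complex cellular structures}, Ann. of Math. (2) 190 (2019), 145--248.

\bibitem[Car26]{Ca} O. Carmon, \emph{Analytically generated sharply o-minimal structures}, arXiv:2604.06144.

\bibitem[CM13]{CM} R. Cluckers and D. J. Miller, \emph{Lebesgue classes and preparation of real constructible functions}, J. Funct. Anal. 264 (2013); arXiv:1209.3439.

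\bibitem[CPW20]{CPW} R. Cluckers, J. Pila and A. Wilkie, \emph{Uniform parameterization of subanalytic sets and diophantine applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 1--42.

\bibitem[vdD98]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[Gro87]{Gr} M. Gromov, \emph{Entropy, homology and semialgebraic geometry}, Ast\'erisque 145--146 (1987), 225--240.

\bibitem[LR97]{LR} J.-M. Lion and J.-P. Rolin, \emph{Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles}, Ann. Inst. Fourier 47 (1997), 859--884.

\bibitem[Mil06]{Mi} D. J. Miller, \emph{A preparation theorem for Weierstrass systems}, Trans. Amer. Math. Soc. 358 (2006), 4395--4439.

\bibitem[Pie03]{Pk} A. Pi\c{e}kosz, \emph{$K$-subanalytic rectilinearization and uniformization}, Cent. Eur. J. Math. 1 (2003), 441--456.

\bibitem[Pil06]{Pi06} J. Pila, \emph{Mild parameterization and the rational points of a Pfaff curve}, Comment. Math. Univ. St. Pauli 55 (2006), 1--8.

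\bibitem[Pil10]{Pi10} J. Pila, \emph{Counting rational points on a certain exponential-algebraic surface}, Ann. Inst. Fourier 60 (2010), 489--514.

\bibitem[PW06]{PW} J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. 133 (2006), 591--616.

\bibitem[Qin26]{Qin} X. Qin, \emph{Curvature rank, numerical dimension, and cohomology growth}, arXiv:2610.09295.

\bibitem[VH19]{VHsmooth} S. Van Hille, \emph{Smooth parameterizations of power-subanalytic sets and compositions of Gevrey functions}, arXiv:1905.06408.

\bibitem[VH20]{VHcurves} S. Van Hille, \emph{On a family of mild functions}, arXiv:2006.16853.

\bibitem[VH21]{VH} S. Van Hille, \emph{Mild parametrizations of power-subanalytic sets}, arXiv:2105.04918.

\bibitem[Yom87]{Y87} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\bibitem[Yom08]{Y08} Y. Yomdin, \emph{Analytic reparametrization of semi-algebraic sets}, J. Complexity 24 (2008), 54--76.

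\end{thebibliography}

\end{document}
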